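# Long-time nonlinear smoothing and subpolynomial growth of Sobolev norms for the three-dimensional Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the higher Sobolev norms of any regular solution of the Zakharov system on $\mathbb R^3$ that stays bounded in the energy space grow at most like $\exp(C(\log t)^{2/3})$. No smallness, symmetry, spatial decay or scattering is assumed. Without such assumptions, no bound better than a polynomial one was known. The proof alternates between a nonlinear smoothing estimate on long time intervals and an almost conservation law for the energy flux through spacelike surfaces.

## 1. Introduction

### 1.1. The problem and the main result

We study the initial value problem for the Zakharov system
$$i\partial_tu+\Delta u=nu,\qquad \partial_t^2n-\Delta n=\Delta|u|^2,\qquad x\in\mathbb R^3,\tag{Z}$$
with $u$ complex and $n$ real. Other sound speeds reduce to this one by scaling. In terms of $\mathcal N=n+i|D|^{-1}\partial_tn$, the system reads
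$$i\partial_tu+\Delta u=nu,\qquad i\partial_t\mathcal N-|D|\mathcal N=|D||u|^2,\qquad n=\operatorname{Re}\mathcal N.\tag{1.1}$$
It conserves $\|u\|_2$ and the energy
$$E(u,\mathcal N)=\int|\nabla u|^2+\tfrac12|\mathcal N|^2+n|u|^2\,dx .$$
It is locally well-posed in the energy space $H^1\times L^2$ [6] and in $\mathcal H^s:=H^{s+1/2}\times H^s$, $s\ge1$ [10]. The higher regularity persists while the energy norm stays bounded [11, Proposition 3.1]. The conservation laws do not control the $\mathcal H^s$ norm, whose growth measures the transfer of energy to high frequencies.

Polynomial bounds for such norms go back to Bourgain [5] and Staffilani [23]. For the two-dimensional Zakharov system, Colliander and Staffilani [8] obtained $\|u(t)\|_{H^r}\lesssim t^{(r-1)+}$. See [20] for dimension one. In dimension three, Grünrock and Pecher [11] proved polynomial bounds for data that are small in the energy space. In $\mathcal H^s$, with $s+\frac12$ an even integer, their bound is $(1+t)^{s(2s-1)}$.

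More can be expected of solutions that scatter. Scattering is known, for instance, for small localized data [17], small radial data [12], and radial data in the potential well below the ground state [14]. Guo and Nakanishi [13] recently listed non-radial scattering in the energy space as open even for small data. Moreover, many bounded solutions do not scatter. Examples are the standing wave $(e^{it}Q,-Q^2)$, where $Q>0$ solves $-\Delta Q+Q=Q^3$, and the codimension-one manifold of radial solutions trapped near it [13].

Our result covers all bounded solutions.

**Theorem 1.1.** *Let $s\ge1$, and let $(u,\mathcal N)\in C([0,\infty);\mathcal H^s)$ solve (1.1) with*
$$A:=\sup_{t\ge0}\|(u,\mathcal N)(t)\|_{H^1\times L^2}<\infty .$$
*Then*
$$\|(u,\mathcal N)(t)\|_{\mathcal H^s}\le C\exp\big(c_0\,s\,(\log(2+t))^{2/3}\big),\qquad t\ge0,$$
*where $c_0$ is absolute and $C$ depends only on $s$, $A$ and $\|(u,\mathcal N)(0)\|_{\mathcal H^s}$. In particular, the norm is $O(t^\varepsilon)$ for every $\varepsilon>0$.*

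**Remark 1.2.** The hypothesis $A<\infty$ holds for the data of [11]. By the variational argument of [14, Section 2.2], which uses no symmetry, it also holds when
$$E(u_0,\mathcal N_0)\|u_0\|_2^2<E(Q,-Q^2)\|Q\|_2^2\quad\text{and}\quad\|\nabla u_0\|_2^2\ge\tfrac34\|u_0\|_4^4 .$$
It cannot be dropped, since other solutions leave every bounded set of the energy space [14].

**Remark 1.3.** We do not know whether the $\mathcal H^s$ norm is in fact bounded. The argument is specific to dimension three.

### 1.2. Outline of the method

Polynomial bounds are obtained by adding up increments over unit time intervals. We show instead that frequencies above $N$ obey linear estimates for times of order $\exp(c(\log N)^{3/2})$. Two scenarios must be excluded. The potential $n$, which is only in $L^2$, could follow a fast Schrödinger wave. A lump of $|u|^2$ could also travel at the speed of sound and guide a sound wave. We use three ingredients.

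*1. An almost conservation law for the energy flux.* We truncate the energy at frequency $N$, as in the I-method [7], and integrate its local conservation law over the region above a Lipschitz surface of slope $\ll1/N$. This shows that $n$ propagates slowly. The bound is a relative of the bilinear virial estimates of [21].

*2. A trilinear estimate for slow potentials.* The flux bound suffices to control $\iint n\,v_1\bar v_2$ over long times. The Loomis–Whitney inequality was brought to the Zakharov system in [2, 3]. We combine it with a Whitney decomposition [24] and the induction on scales of [1, 4, 15], in particular Guth's observation that the induction tolerates Lipschitz curves.

*3. Absence of sonic lumps.* A sonic lump of $|u|^2$ would radiate more than the available energy. The positivity of Kirchhoff's kernel turns this into a weighted estimate for sound waves, through a Kato-class Schur test (compare [22]).

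The last two ingredients give nonlinear smoothing on long intervals, which controls the errors in the first. Each round of this loop raises the frequency slightly and multiplies the time by a power of the frequency. The scheme is in the spirit of Dodson's long-time Strichartz estimates [9].

Section 2 sets up the function spaces. Section 3 derives Theorem 1.1 from three multilinear estimates, which are proved in Section 4.

## 2. Preliminaries

Fix a solution as in Theorem 1.1. Implicit constants may depend on $A$, but not on times or frequencies. Frequencies are dyadic. The projection $P_{\le N}$ has a smooth radial symbol that equals $1$ on $|\xi|\le N$ and vanishes for $|\xi|\ge2N$. We write $f_{\le N}=P_{\le N}f$ and $f_N=f_{\le N}-f_{\le N/2}$. Put $\mathbf v=\nabla|D|^{-1}\operatorname{Im}\mathcal N$ and $Z=(n,\mathbf v)$, so that
$$\partial_tn=-\operatorname{div}\mathbf v,\qquad\partial_t\mathbf v=-\nabla(n+|u|^2).\tag{2.1}$$

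Let $\kappa=1/200$ and $\epsilon=\kappa/20$. Let $T$ be large in terms of $s$, $A$ and the norm of the data. Let $\Lambda$ and $N_0$ be the least powers of two with
$$\log\Lambda\ge(\log T)^{1/3},\qquad\log N_0\ge10\epsilon^{-1}(\log T)^{2/3}.$$
Then
$$\Lambda^3\log(TM)\,(TM^2)^{4/\log\Lambda}\le M^\epsilon\qquad\text{for all }M\ge N_0.\tag{2.2}$$
Throughout, $I=[t_1,t_2)\subset[0,T]$, and $\iint_I$ denotes integration over $I\times\mathbb R^3$.

**Atomic spaces.** Given a real symbol $\varphi$, an atom is a finite sum $\sum_i1_{I_i}(t)e^{-it\varphi(D)}f_i$, with disjoint intervals $I_i$ and $\sum_i\|f_i\|_2^2\le1$. The resulting $U^2$ norm [16] is denoted by $\|\cdot\|_S$ for $\varphi=|\xi|^2$ and by $\|\cdot\|_\pm$ for $\varphi=\pm|\xi|$. Conjugation exchanges the last two. We use the following standard facts.

- These norms control $L^\infty_tL^2_x$. Multiplication by $1_I$ and bounded Fourier multipliers in $x$ are bounded on them.
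- For disjoint sets $\theta$, one has $\sum_\theta\|1_\theta(D)v\|^2\le\|v\|^2$.
- If $v=v^<+v^>$ is a smooth splitting at modulation $|\tau+\varphi(\xi)|\sim\mu$, then $\|v^<\|\lesssim\|v\|$ and $\|v^>\|_{L^2_{t,x}}\lesssim\mu^{-1/2}\|v\|$.
- An atom is dominated pointwise by $(\sum_i|e^{-it\varphi(D)}f_i|^2)^{1/2}$. Hence weighted $L^2$ estimates and Strichartz estimates pass from free waves to $U^2$. In particular, $\|\cdot\|_S$ controls $L^2_tL^6_x$ and $L^4_tL^3_x$ [18].

**Lemma 2.1.** *For every integer $j\ge0$,*
$$\Big\|1_I\int_{t_1}^te^{-i(t-t')\varphi(D)}F\,dt'\Big\|_{U^2}\lesssim j\sup_{\|w\|_{U^2}\le1}\Big|\iint_IF\bar w\Big|+2^{-j/2}\|F\|_{L^1_tL^2_x}.$$

*Proof.* Let $g(t)=\int_{t_1}^te^{it'\varphi(D)}F\,dt'$. Split $I$ into $2^i$ intervals on which $F$ has equal $L^1L^2$ norms, and let $g_i$ be the step function that agrees with $g$ at their left endpoints. Then $g_0=0$, and the values of $g_{i+1}-g_i$ are increments of $g$ over disjoint intervals. Their $\ell^2L^2$ norm is bounded by the supremum above, by duality, and also by $2^{-i/2}\|F\|_{L^1L^2}$. Use the first bound for $i<j$ and the second for $i\ge j$. ∎

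**Flux norms.** For $R>0$ and $\mathbf c\in\mathbb R^3$, put $\partial_{\mathbf c}=\partial_t+\mathbf c\cdot\nabla$. Let $\mathcal C_R(\mathbf c)$ be the set of Lipschitz functions $\chi:\mathbb R^{1+3}\to[0,1]$ with $R|\nabla\chi|\le\partial_{\mathbf c}\chi$. Define
$$\|V\|_{F_R(\mathbf c)}^2=\sup_{\chi\in\mathcal C_R(\mathbf c)}\iint|V|^2\,\partial_{\mathbf c}\chi\,dx\,dt .$$
We omit $\mathbf c$ when it is zero. This norm decreases with $R$. It is translation invariant, so convolution with an $L^1$ kernel is bounded on it. Also,
$$\|V\|_{F_R(\mathbf c)}\le\big\|\sup_t|V(t,x+\mathbf ct)|\big\|_{L^2_x}.\tag{2.3}$$

**Lemma 2.2.** *There is an absolute constant $C_*$ such that:*

(i) *$\|e^{it\Delta}f\|_{F_{C_*r}(2\xi_0)}\lesssim\|f\|_2$ if $\hat f$ is supported in $B(\xi_0,r)$;*

(ii) *$\|\phi\|_{F_{C_*}}\lesssim\|\phi\|_\pm$ if $\phi$ has frequency $\sim L$ for some $L$;*

(iii) *$\|\phi\|_{F_{C_*r/|\zeta|}(\pm\zeta/|\zeta|)}\lesssim\|\phi\|_\pm$ if $\phi$ has frequency in $B(\zeta,r)$ with $r\le|\zeta|/4$.*

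*Proof.* It suffices to treat a free wave $w=e^{-it\varphi(D)}f$, and in (ii) a single dyadic piece. Let $R$ and $\mathbf c$ be the stated parameters. In each case, on the support of $\hat f$ we can write
$$\varphi(\xi)=\text{const}+\mathbf c\cdot\xi+\hat\rho(\xi),\qquad \hat\rho\text{ real},\qquad\int|y||\rho(y)|\,dy\le R/2 .$$
For $\chi\in\mathcal C_R(\mathbf c)$,
$$\frac d{dt}\int\chi|w|^2=\int|w|^2\partial_{\mathbf c}\chi+\frac1i\iint\big(\chi(x)-\chi(x-y)\big)\rho(y)w(x-y)\bar w(x)\,dy\,dx .$$
We have $|\chi(x)-\chi(x-y)|\le R^{-1}|y|\int_0^1\partial_{\mathbf c}\chi(x-\lambda y)\,d\lambda$. Integrate over a bounded time interval $I'$ and use Cauchy–Schwarz and translation invariance. This gives
$$\|1_{I'}w\|_{F_R(\mathbf c)}^2\le\|f\|_2^2+\tfrac12\|1_{I'}w\|_{F_R(\mathbf c)}^2 .$$
The left side is finite by (2.3). Let $I'$ increase to $\mathbb R$. ∎

**Lemma 2.3.** *If $\chi\in\mathcal C_R$ and $\rho$ is a finite measure on $\mathbb R^{1+3}$, then*
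$$\|\rho*(\chi V)-\chi\,(\rho*V)\|_{L^2_{t,x}}\le\|V\|_{F_R}\int\big(|t'|+|y|/R\big)^{1/2}\,d|\rho|(t',y).$$

*Proof.* The quantity $|\chi(t,x)-\chi(t-t',x-y)|$ is at most $1$. It is also at most $|t'|+|y|/R$ times an average of translates of $\partial_t\chi$, so its square obeys the same bound. Apply Minkowski's inequality. ∎

## 3. Growth of Sobolev norms for the Zakharov system

### 3.1. Multilinear estimates

The next three lemmas are proved in Section 4. The constant $C_0\ge C_*$ depends only on $A$ and is fixed in Proposition 3.5.

**Lemma 3.1.** *Let $M\ge N_0$, let $\phi$ have frequency $\sim M$, and let $G=\rho*u$ with $\|\rho\|_{L^1(\mathbb R^3)}\lesssim1$. Then*
$$\|G\phi\|_{L^2(I\times\mathbb R^3)}\lesssim M^{1/2-2\kappa}\|\phi\|_\pm .$$

**Lemma 3.2.** *Suppose in addition that $G$ has frequency in $|\xi|\le M/16$, that $w$ has frequency in $M/2\le|\xi|\le2M$, and that $\chi\in\mathcal C_{C_*}$. Then*
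$$\Big|\iint_I\chi\,\phi\,\bar w\,G\Big|\lesssim M^{-1/2-2\kappa}\|\phi\|_\pm\|w\|_S .$$

**Lemma 3.3.** *Let $K\ge N_0$ and $M\ge\Lambda^{3/2}K$, and let $\chi\in\mathcal C_R$ with $C_0K\le R\lesssim M$. Let $v_1,v_2$ have frequency $\lesssim M$, one of them $\sim M$. Let $V$ be either*

(a) *a component of $Z_{\le K}$, with $\|V\|_*:=1+\|1_IZ_{\le K}\|_{F_{C_0K}}$, or*

(b) *a function of frequency $\sim L$ for some $L$, with $\|V\|_*:=\|V\|_\pm$.*

*Then*
$$\Big|\iint_I\chi\,\bar V\,v_1\bar v_2\Big|\lesssim M^\epsilon R^{-1/2}\|V\|_*\|v_1\|_S\|v_2\|_S .$$

Note that $\chi\equiv1$ belongs to every $\mathcal C_R$.

### 3.2. Nonlinear smoothing on long intervals

Fix $0<T'\le T$. We write $\|u_M\|_S$ for $\|1_Iu_M\|_S$, and similarly for $\mathcal N_M$. Set
$$X_M=X_M(I)=M^{1/2}\|u_M\|_S+\|\mathcal N_M\|_+ .$$
We say that $\mathrm H(K,\ell)$ holds if every $I\subset[0,T']$ of length at most $\ell$ satisfies
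$$\sup_{M>K}X_M(I)\le K^\epsilon,\qquad\|1_IZ_{\le K}\|_{F_{C_0K}}\le K^{1/2-\kappa}.$$

In this subsection and the next, we assume $\mathrm H(K,\ell)$ with $K\ge N_0$. We put $N=\Lambda^2K$ and $J=\lfloor N_0^\epsilon\rfloor$, and take $I\subset[0,T']$ with $|I|\le J\ell$. Splitting $I$ into $J$ pieces gives
$$\sup_{M>K}X_M\le N^{2\epsilon},\qquad\|1_IZ_{\le K}\|_{F_{C_0K}}\le N^{1/2-\kappa+\epsilon}.\tag{3.1}$$

Each component of $Z_L$ is the sum of two terms, bounded by $X_L$ in $\|\cdot\|_+$ and $\|\cdot\|_-$ respectively. Write $Z_{\le CM}=Z_{\le K}+\sum_{K<L\le CM}Z_L$ and apply Lemma 3.3. For any component $V$ of $Z_{\le CM}$, for $v_1,v_2$ as in that lemma, and for $\chi\in\mathcal C_R$ with $N\lesssim R\lesssim M$, we obtain
$$\Big|\iint_I\chi Vv_1\bar v_2\Big|\lesssim M^{3\epsilon}R^{-\kappa}\|v_1\|_S\|v_2\|_S.\tag{3.2}$$

**Proposition 3.4.** *For $M\ge2^{-10}N$, let*
$$Y_M=M^{-\kappa+4\epsilon}\sum_{L\ge M/16}(M/L)^{1/2}X_L+M^{-s-1}.$$
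*Then*
$$M^{1/2}\|u_M\|_S\lesssim M^{1/2}\|u_M(t_1)\|_2+Y_M,\qquad\|\mathcal N_M\|_+\lesssim\|\mathcal N_M(t_1)\|_2+Y_M.\tag{3.3}$$
*In particular, with $\beta=\kappa-6\epsilon$,*
$$X_M\lesssim1,\qquad\|u_M\|_S\lesssim M^{-1/2-\beta}.\tag{3.4}$$

*Proof.* Both nonlinearities, projected to frequency $M$, have $L^1L^2$ norm $\lesssim TM^2$. We apply Lemma 2.1 with $j\sim_s\log(TM)$. This costs a factor $M^\epsilon$ and produces the term $M^{-s-1}$. It remains to test the nonlinearities against functions of frequency $M$ and norm one.

In the Schrödinger equation, split $u=u_{\le M/32}+\sum_{L\ge M/16}u_L$. For the first piece only the $n_L$ with $M/4\le L\le4M$ matter, and Lemma 3.2 gives $M^{-1/2-2\kappa}\sum_{L\sim M}X_L$. For $u_L$, estimate (3.2) with $\chi=1$ and $R\sim L$ gives $L^{-\kappa+3\epsilon}L^{-1/2}X_L$.

In the wave equation, write
$$|u|^2=\sum_L\operatorname{Re}\big[u_L\,\overline{(u_{\le L}+u_{\le L/2})}\big].\tag{3.5}$$
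Only $L\ge M/8$ contribute. Split the second factor into $2u_{\le L/32}$ and boundedly many pieces $u_{L'}$ with $L'\sim L$. The first part matters only for $L\sim M$, and Lemma 3.2 bounds it by $M\cdot M^{-1/2-2\kappa}M^{-1/2}X_L$. By Lemma 3.3(b) and (3.1), the others contribute
$$M\,L^{-1/2+\epsilon}L^{-1}X_LX_{L'}\lesssim M^{-1/2+3\epsilon}(M/L)^{1/2}X_L .$$
This proves (3.3). Finally, (3.1) gives $Y_M\lesssim M^{-\beta}$, and (3.4) follows from the energy bound. ∎

### 3.3. Almost conservation of the energy flux

**Proposition 3.5.** *If $C_0$ is large enough, then $\|1_IZ_{\le N}\|_{F_{C_0N}}\le N^{1/2-\kappa}$. Together with (3.4), this shows that*
$$\mathrm H(K,\ell)\ \Longrightarrow\ \mathrm H(\Lambda^2K,J\ell).$$

*Proof.* Let $P=P_{\le N}$, $U=Pu$ and $B=P(nu)-nU$. Define
$$e=|\nabla U|^2+n|U|^2+\tfrac12|Z|^2,\qquad\mathbf j=-2\operatorname{Re}(\overline{\partial_tU}\,\nabla U)+(n+|U|^2)\mathbf v .$$
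From $i\partial_tU+\Delta U=P(nu)$ and (2.1),
$$\partial_te+\operatorname{div}\mathbf j=-2\operatorname{Im}(\Delta\bar U\,B)-2\operatorname{Im}\big(\overline{P(nu)}\,nU\big)-\mathbf v\cdot\nabla(|u|^2-|U|^2),\tag{3.6}$$
$$\partial_t|U|^2+2\operatorname{div}\operatorname{Im}(\bar U\nabla U)=2\operatorname{Im}(\bar UB).\tag{3.7}$$

Choose an even function $\omega\gtrsim\langle x\rangle^{-4}$ with $\int\omega=1$ and $\hat\omega$ supported in $|\xi|\le2^{-20}$. We test (3.6) and (3.7) against the weights
$$\chi=\chi_0*_xN^3\omega(N\cdot),\qquad\chi_0\in\mathcal C_{C_0N}.$$
These belong to $\mathcal C_{C_0N}$ and have spatial frequency at most $2^{-20}N$. Let $[V]^2=\sup_\chi\iint_I|V|^2\partial_t\chi$, with the supremum over these weights. This norm is invariant under spatial translations. The quantities
$$\mathcal E=[\nabla U]+[Z],\qquad\mathcal M=[U]$$
are finite by (2.3). Since $|Z_{\le N}|^2\lesssim N^3\omega(N\cdot)*|Z|^2$, we have $\|1_IZ_{\le N}\|_{F_{C_0N}}\lesssim\mathcal E$.

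We first estimate the right-hand sides. Put $u_\flat=u_{\le2^{-10}N}$ and $n_\flat=n_{\le2^{-10}N}$. All higher dyadic pieces satisfy (3.4).

**Step 1. The terms containing $B$.** Let $\mathfrak m(D)$ be $P$ or $N^{-2}\Delta P$. Then $\iint_I\chi\,\overline{\mathfrak m(D)u}\,B=\mathcal T(\mathfrak m(D)u,u)$, where
$$\mathcal T(f,g)=\iint_I\chi\bar f\,\big(P(ng)-nPg\big).$$
Since $P$ is convolution with an $L^1$ kernel, the estimates of Sections 3.1 and 3.2 apply to both terms of $\mathcal T$. Split each argument into its $\flat$ part and higher dyadic pieces.

- The term with two $\flat$ parts vanishes, because $P(\chi f)=\chi f$ and $Pg=g$.
- A term with one $\flat$ part and one piece of frequency $M$ vanishes for the same reason unless $M\ge N/2$. In that case only the frequencies $\sim M$ of $n$ matter, and Lemma 3.2 gives $M^{-1-2\kappa-\beta}$.
- For two dyadic pieces, the first has frequency $\sim N$ and the second has frequency $M\gtrsim N$. Then (3.2) with $R=N$ gives $M^{3\epsilon}N^{-\kappa}(MN)^{-1/2-\beta}$.

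Summing over $M$, we get $|\mathcal T|\lesssim N^{-1-3\kappa+15\epsilon}=N^{-1-9\kappa/4}$.

**Step 2. The quartic term.** By frequency support, we may replace $nU$ by $n'U$, where $n'=n_{\le8N}$. Write
$$n'U=n_\flat u_\flat+H_1,\qquad H_1=(n'-n_\flat)U+n_\flat(U-u_\flat),$$
$$P(nu)=n_\flat u_\flat+H_2,\qquad H_2=P\big((n'-n_\flat)u_\flat\big)+P\big(n(u-u_\flat)\big).$$
Lemma 3.1 bounds the first term of each $H_i$ by $N^{1/2-2\kappa}$ in $L^2_{t,x}$. By Bernstein's inequality, the second terms are $\lesssim N^{1/2}\|n\|_{L^\infty L^2}\|u-u_\flat\|_{L^2L^6}\lesssim1$. Now
$$\operatorname{Im}\big(\overline{P(nu)}\,n'U\big)=\operatorname{Im}(\bar H_2H_1)+\operatorname{Im}\big(\overline{(H_2-H_1)}\,n_\flat u_\flat\big).$$
The first term contributes $O(N^{1-4\kappa})$. Since $\chi n_\flat u_\flat$ has frequency at most $2^{-7}N$, in the second term we may replace $H_2-H_1=P(nu)-n'U$ by $\sum_{M\ge N}\tilde n_M(1-P)u_M$. Here $\tilde n_M$ collects the frequencies $\sim M$ of $n$. By Lemma 3.1, the contribution is at most
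$$\sum_{M\ge N}\|\tilde n_Mu_\flat\|_{L^2}\|n_\flat\|_{L^\infty L^3}\|u_M\|_{L^2L^6}\lesssim\sum_{M\ge N}M^{1/2-2\kappa}N^{1/2}M^{-1/2}\lesssim N^{1/2}.$$

**Step 3. The acoustic term.** The difference $|u|^2-|U|^2$ is the part $L>N$ of (3.5), which we split as before. The gradient costs a factor $L$. Lemma 3.2 and (3.2) give the bound
$$\sum_{L>N}L\big(L^{-1-2\kappa-\beta}+L^{3\epsilon-1-2\beta}\big)\lesssim1 .$$

**Step 4. The left-hand sides.** Let $\check P$ be the kernel of $P$. By Cauchy–Schwarz and $u\in L^\infty L^6$,
$$|P(nu)|^2\le(|\check P|*n^2)(|\check P|*|u|^2)\lesssim N\,|\check P|*n^2 .$$
Hence $[\partial_tU]\lesssim N\mathcal E$. Next, write $U^2=\sum_kU_k(U_{\le k}+U_{\le k/2})$ and use $\|U_{\le k}\|_\infty\lesssim k^{1/2}$. This gives
$$[U^2]\lesssim\sum_kk^{1/2}\min(\mathcal M,\mathcal E/k)\lesssim(\mathcal M\mathcal E)^{1/2}.$$

Multiply (3.6) and (3.7) by $\chi$ and integrate by parts. The boundary terms at $t_1$ and $t_2$ are $O(1)$, and $|\nabla\chi|\le(C_0N)^{-1}\partial_t\chi$. Taking the supremum over $\chi$, we find
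$$\mathcal E^2\lesssim N^{1-9\kappa/4}+\mathcal E^{3/2}\mathcal M^{1/2}+C_0^{-1}\mathcal E^2,\qquad\mathcal M^2\lesssim1+(C_0N)^{-1}\mathcal M\mathcal E,$$
with constants independent of $C_0$. The second inequality gives $\mathcal M\lesssim1+\mathcal E/(C_0N)$. For large $C_0$, the first then gives $\mathcal E\lesssim N^{1/2-9\kappa/8}$. Since $N$ is large, this proves the claim. ∎

### 3.4. Iteration and evolution of the Sobolev norms

*Proof of Theorem 1.1.* Let $T'\le T$ be maximal such that $\|(u,\mathcal N)\|_{\mathcal H^1}\le T$ on $[0,T']$. On this interval,
$$\|nu\|_{H^{1/2}}+\|\nabla|u|^2\|_2+\|\partial_tZ\|_2\lesssim T^2 .$$
Lemma 2.1 with $j=0$ and (2.3) therefore give $\mathrm H(N_0,T^{-2})$.

Apply Proposition 3.5 $j_*$ times, where $j_*$ is the least integer with $J^{j_*}\ge T^3$. Then $j_*\lesssim(\log T)^{1/3}$, and $\mathrm H(K,T)$ holds with $K=\Lambda^{2j_*}N_0$. Moreover,
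$$N:=\Lambda^2K\le\exp\big(c_0(\log T)^{2/3}\big)$$
for an absolute constant $c_0$.

We now use (3.3) on $I=[0,T')$. For $M_*\ge N$, put $\Xi=\sup_{M\ge N}\min(M,M_*)^sX_M$, which is finite by (3.1). The terms $L<N$ in $Y_M$ are also controlled by (3.1). Hence
$$\Xi\lesssim1+\|(u,\mathcal N)(0)\|_{\mathcal H^s}+16^sN^{-\kappa+4\epsilon}\big(\Xi+N^{s+2\epsilon}\big).$$
For large $T$ this gives $\Xi\lesssim N^s$, uniformly in $M_*$.

Let $M_*\to\infty$ and insert the result into (3.3). For $M\ge N$ we get
$$M^sX_M\lesssim\|(u_M,\mathcal N_M)(0)\|_{\mathcal H^s}+M^{-\kappa/2}N^{s+2\epsilon},$$
with constants now depending on $s$. We sum the squares over $M\ge N$ and use the energy bound for the lower frequencies. This yields
$$\sup_{[0,T']}\|(u,\mathcal N)\|_{\mathcal H^s}\lesssim N^s .$$
With $s=1$, the right side is less than $T/2$, so $T'=T$ by continuity. The estimate for general $s$ is then the theorem. ∎

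## 4. Proofs of the multilinear estimates

### 4.1. The weighted estimate for sound waves

*Proof of Lemma 3.1.* By translation invariance, conjugation and the atomic structure, we may take $G=u$ and $\phi=e^{it|D|}f$ with $\|f\|_2=1$.

**Step 1. Kernel bounds.** Let $p_\theta$ be a bump function adapted to a cube $\theta\subset\{|\xi|\sim M\}$ of side $r$, where $1\le r\ll M$. Let $\mathcal K$ be the kernel of $e^{it|D|}p_\theta(D)^2$. The kernel $g$ of $p_\theta(D)^2$ satisfies
$$M|g|+|\nabla g|+\big||D|g\big|\lesssim Mr^3\langle rx\rangle^{-20}.$$
Write $e^{it|D|}=(\partial_t+i|D|)\frac{\sin t|D|}{|D|}$ and use Kirchhoff's formula. We obtain
$$|\mathcal K(t,x)|\lesssim\frac{Mr}{|t|}\big\langle r(|x|-|t|)\big\rangle^{-10}\qquad\text{for }|t|\ge1/M.\tag{4.1}$$
Also $|\mathcal K|\lesssim r^3$. By $TT^*$ we recover the estimate of Klainerman and Tataru [19], with a logarithm at the endpoint:
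$$\|e^{it|D|}p_\theta(D)f\|_{L^2(I;L^\infty)}^2\lesssim Mr\log(TM)\|f\|_2^2.\tag{4.2}$$
Covering the shell $|\xi|\sim M$ by boundedly many cubes gives, in particular,
$$\|\phi\|_{L^2(I;L^\infty)}\lesssim M\log(TM)\|\phi\|_\pm.\tag{4.3}$$

Let $r_0\sim M^{1/40}$ be dyadic. By almost orthogonality over cubes of side $r$ and the bound $\|u_r\|_2\lesssim1/r$,
$$\sum_{r>r_0}\|u_r\phi\|_{L^2}\lesssim\log(TM)\sum_{r>r_0}r^{-1}\big(M\min(r,M)\big)^{1/2}\lesssim M^{1/2-1/80}\log(TM).$$
This is acceptable because $2\kappa<1/80$.

**Step 2. Reduction to a Schur test.** For $G_0=u_{\le r_0}$, almost orthogonality reduces matters to a single cube of side $r_0$. After a rotation, its center lies on the $\xi_1$ axis. By $TT^*$, we must bound on $L^2(I\times\mathbb R^3)$ the operator with kernel
$$G_0(t,x)\,\mathcal K(t-t',x-y)\,\overline{G_0(t',y)} .$$
The part $|t-t'|\le M^{1/2}$ has norm $\lesssim M^{1/2}\|G_0\|_\infty^2\lesssim M^{1/2}r_0$.

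For the rest, let $W=1_I|u|^2$. The function $1_I|G_0|^2$ is dominated by a spatial average of translates of $W$. By Schur's test, the norm is therefore
$$\lesssim\sup_{t_0,x_0}\iint_{|t|\ge M^{1/2}}|\mathcal K(t,x)|\,W(t+t_0,x+x_0)\,dx\,dt .$$
Where $|x+te_1|\ge M^{-1/4}|t|$, nonstationary phase gives $|\mathcal K|\lesssim t^{-2}$, and this region contributes $O(1)$. Elsewhere, (4.1) gives
$$|\mathcal K(t,x)|\lesssim Mr_0\sum_{j\in\mathbb Z}\langle j\rangle^{-10}\,\frac{1_\Gamma(t+j,x)}{|t+j|},$$
where, writing $x=(x_1,x')$,
$$\Gamma=\big\{|t|\ge\tfrac12M^{1/2},\ \ \big||x|-|t|\big|\le1,\ \ |x'|\le CM^{-1/4}|x|\big\}.$$
It thus suffices to prove that
$$\iint_\Gamma|t|^{-1}W(t+t_0,x+x_0)\,dx\,dt\lesssim M^{-1/20}\log T.\tag{4.4}$$
Indeed, (4.4) gives the bound $M^{1-1/40}\log T$ for the operator.

**Step 3. Proof of (4.4).** Translate so that $(t_0,x_0)=0$. We treat $t>0$, the other case being symmetric. Let $a\in C_c^\infty(\mathbb R)$ be even, nonnegative, of integral one, and positive on $[-2,2]$. Let $b\ge0$ be a bump function of integral one on the unit disc. With $\lambda=M^{1/8}$ and $\nu=M^{1/20}$, set
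$$g_0=a(x_1)\,\lambda^{-2}b(x'/\lambda),\qquad g_1=\nu^{-1}a(x_1/\nu)\,\lambda^{-2}b(x'/\lambda),$$
$$\Phi_i(t,x)=\frac{\sin t|D|}{|D|}g_i=\frac1{4\pi t}\int_{|y-x|=t}g_i\,dS\ \ge0 .$$

For $(t,x)\in\Gamma$, $|y_1|\le2$ and $|y'|\le\lambda$, we have
$$|x-y|=|x|-\operatorname{sgn}(x_1)\,y_1+O(M^{-1/8}).$$
So the sphere $|y-x|=t$ meets each segment $[-2,2]\times\{y'\}$ with $|y'|\le\lambda$. It follows that $\Phi_0\gtrsim1/t$ on $\Gamma$. On the other hand, a sphere meets the support of $g_1$ in area $O(\lambda^2)$, so $\Phi_1\lesssim1/(\nu t)$ everywhere.

By the wave equation in (1.1) and its conjugate, every subinterval $I'$ of the time support of $W$ satisfies
$$\Big\|\int_{I'}e^{\pm it|D|}|D|W\,dt\Big\|_2\le2A .$$
Consequently, the left side of (4.4) is
$$\lesssim\iint_{t\ge1}W\Phi_1+\Big|\iint_{t\ge1}W(\Phi_0-\Phi_1)\Big|\lesssim\nu^{-1}\log T+\big\||D|^{-2}(g_0-g_1)\big\|_2 .$$
Since $|\hat a(\xi_1)-\hat a(\nu\xi_1)|\lesssim\min(1,\nu^2\xi_1^2)$ and $|\xi|\ge|\xi_1|$, the last norm is $\lesssim\nu^{3/2}/\lambda=M^{-1/20}$. ∎

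### 4.2. The non-resonant interaction

*Proof of Lemma 3.2.* Multiply $\phi$, $w$ and $G$ by $1_I$, and normalize $\phi$ and $w$. Split $w=w^<+w^>$ so that $w^<$ has modulation at most $M^2/16$. By Lemma 3.1, $w^>$ contributes $O(M^{-1}M^{1/2-2\kappa})$.

The function $w^<$ has time frequency $|\tau|\ge3M^2/16$. Let $\mathcal Q$ be a smooth cutoff to $|\tau|\le M^2/16$ that equals $1$ for $|\tau|\le M^2/32$. The product $\mathcal Q(\chi\phi)\,\mathcal QG$ is orthogonal to $w^<$, so two terms remain.

First, Lemmas 2.2(ii) and 2.3 and the modulation bound for $\phi$ give $\|(1-\mathcal Q)(\chi\phi)\|_{L^2}\lesssim M^{-1}$. We pair this with $w^<\in L^2L^6$ and $G\in L^\infty L^3$ and get $O(M^{-1})$.

Second, we must estimate $\iint\mathcal Q(\chi\phi)\,\overline{w^<}\,(1-\mathcal Q)G$. We have
$$(i\partial_t+\Delta)G=1_I\,\rho*(nu)+i\delta_{t_1}\,\rho*u(t_1)-i\delta_{t_2}\,\rho*u(t_2).$$
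On the set $|\xi|\le M/8$, $|\tau|\ge M^2/32$, we have $|\tau+|\xi|^2|\sim|\tau|$. Hence, on these spatial frequencies, $(1-\mathcal Q)(i\partial_t+\Delta)^{-1}$ is convolution with a kernel of the form
$$M^{3}\mathcal K_0(M^2t,Mx),\qquad\mathcal K_0\in L^1_{t,x}\cap L^2_tL^1_x .$$
Since $nu\in L^\infty L^{6/5}$ and $u\in L^\infty L^3$, it follows that $(1-\mathcal Q)G=G_1+G_2$ with
$$\|G_1\|_{L^\infty L^{6/5}}\lesssim M^{-2},\qquad\|G_2\|_{L^2L^3}\lesssim M^{-1}.$$
Place $w^<$ in $L^2L^6$. Place $\mathcal Q(\chi\phi)$ in $L^2L^\infty$ for $G_1$, using (4.3), and in $L^\infty L^2$ for $G_2$. The total is $O(M^{-1}\log(TM))$. ∎

### 4.3. A Loomis–Whitney inequality for flux norms

**Lemma 4.1.** *Let $\mathbf c_1=2\xi_1$, $\mathbf c_2=2\xi_2$ and $\mathbf c_3$ be the vertices of a triangle with sides $\lesssim M$ and area $\gtrsim Mk$. Let $h$ be its height from $\mathbf c_3$. There is a constant $C_1$ such that, if each $v_j$ has frequency in $B(\xi_j,k/(C_1\Lambda))$, then*
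$$\iint_I|Vv_1v_2|\lesssim(TM^2)^{4/\log\Lambda}M^{-1/2}\|V\|_{F_{h/(C_1\Lambda)}(\mathbf c_3)}\|v_1\|_S\|v_2\|_S .$$

*Proof.* Parabolic scaling reduces to $k=1$ and an interval of length $\lesssim TM^2$, where $M$ here has its original value. Let $m\ge0$ be the least integer with $\Lambda^m\ge|I|$. Then $8^{3m/2}\lesssim(TM^2)^{4/\log\Lambda}$, so it suffices to prove the rescaled estimate with the factor $8^{3m/2}$. We may assume that $v_1,v_2$ are atoms and that $V$ has norm one.

**Step 1. Coordinates.** Let $d=|\mathbf c_1-\mathbf c_2|$. Then $dh\gtrsim M$ and $d,h\gtrsim1$. With $\mathbf n$ a unit normal to the triangle, write $(t,x)=\sum_jy_jb_j$, where
$$b_1=(1,\mathbf c_1),\quad b_2=(1,\mathbf c_2),\quad b_3=h^{-1}(1,\mathbf c_3),\quad b_4=(0,\mathbf n).$$
We have $\mathbf c_3=\mathbf c_1+\alpha(\mathbf c_2-\mathbf c_1)+h\mathbf n'$, where $\mathbf n'$ is a unit vector orthogonal to $\mathbf c_2-\mathbf c_1$ and $|\alpha|\lesssim M/d\lesssim h$. It follows that every unit vector $(0,\mathbf e)$ has bounded coordinates in this basis. In particular, $|\nabla_x\chi|\lesssim|\nabla_y\chi|$.

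We call the unit lattice cubes in $y$ *cells*. All integrals are taken with respect to $dx\,dt$.

**Step 2. One cell.** For a cell $q$, let $\psi_q$ be the corresponding translate in $y$ of a fixed Schwartz function with compact Fourier support, chosen so that $|\psi_q|\ge1$ on $q$. Let $w_{j,i}$ be the free waves that make up $v_j$. The Fourier transform of $\psi_qw_{j,i}$ is supported in a translate of
$$\{|\xi|\lesssim1,\ |\tau+\mathbf c_j\cdot\xi|\lesssim1\}.$$
Any translates of these two sets ($j=1,2$) meet in measure $O(1/d)$. By Cauchy–Schwarz, in frequency space and then on $q$,
$$\int_q|Vv_1v_2|\lesssim d^{-1/2}\prod_{j=1}^3a_j(q)^{1/2},$$
where $a_j(q)=\sum_i\|\psi_qw_{j,i}\|_{L^2}^2$ for $j=1,2$, and $a_3(q)=\|V\|_{L^2(q)}^2$.

**Step 3. Graphs.** Call a set $\mathcal S$ of cells a *$j$-graph* if any two of its cells have disjoint projections along the $y_j$ axis, and their $y_j$ positions differ by at most $C\Lambda$ times the distance between these projections.

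For such a set, there is a $C\Lambda$-Lipschitz function $\gamma$ of the other three coordinates that equals the lowest value of $y_j$ over each cell. The function $\chi=\min(\max(y_j-\gamma,0),1)$ satisfies $\partial_{y_j}\chi=1$ on $\mathcal S$ and $|\nabla_x\chi|\lesssim\Lambda\,\partial_{y_j}\chi$. Now $\partial_{y_j}=\partial_{\mathbf c_j}$ for $j=1,2$, and $\partial_{y_3}=h^{-1}\partial_{\mathbf c_3}$. Take $C_1$ large. The definition of the flux norm, and Lemma 2.2(i) applied to the translates of $\mathcal S$, give
$$\sum_{q\in\mathcal S}a_j(q)\lesssim1\quad(j=1,2),\qquad\sum_{q\in\mathcal S}a_3(q)\le h^{-1}.\tag{4.5}$$

**Step 4. Induction on scales.** For lattice cubes $\mathbf Q$ of side $\Lambda^i$, define $A_j(\mathbf Q)$ recursively. For a cell, put $A_j=a_j$. For a larger cube, arrange its $\Lambda^4$ children in columns parallel to the $y_j$ axis. Select in each column a child with the largest $A_j$, and let $A_j(\mathbf Q)$ be the sum of the selected values.

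Apply the discrete Loomis–Whitney inequality in $(y_1,y_2,y_3)$, and then Hölder's inequality and $\ell^2\subset\ell^3$ in $y_4$. By induction on $i$, this gives
$$\sum_{q\subset\mathbf Q}\prod_{j=1}^3a_j(q)^{1/2}\le\prod_{j=1}^3A_j(\mathbf Q)^{1/2}.\tag{4.6}$$

For $\mathbf Q$ of side $\Lambda^m$, the number $A_j(\mathbf Q)$ is the sum of $a_j$ over a set of selected cells. Label each of these cells by the parities of the three column indices of its ancestors, at each of the $m$ levels. There are $8^m$ labels.

Take two selected cells with the same label, whose smallest common ancestor has side $\Lambda^{i+1}$. They lie in distinct columns of that ancestor, and the column indices have the same parities. So their projections are at least $\Lambda^i$ apart, while their $y_j$ positions differ by at most $\Lambda^{i+1}$. Each label class is therefore a $j$-graph. In particular, $A_3(\mathbf Q)\le8^m/h$.

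It remains to sum over the cubes $\mathbf Q$ of side $\Lambda^m$ that meet $I\times\mathbb R^3$. On these cubes, $t=y_1+y_2+y_3/h$ varies by $O(\Lambda^m)$. For $j=1,2$, they therefore split into $O(1)$ families in which distinct cubes have projections at least $\Lambda^m$ apart. Within a family, the $y_j$ positions of two cubes differ by at most a constant times the distance between their projections. The selected cells of one family with one label thus form a $j$-graph, and (4.5) gives $\sum_{\mathbf Q}A_j(\mathbf Q)\lesssim8^m$.

Summing (4.6) by Cauchy–Schwarz, we obtain the bound $8^{3m/2}(dh)^{-1/2}\lesssim8^{3m/2}M^{-1/2}$. ∎

### 4.4. The resonant interaction

*Proof of Lemma 3.3.* Multiply $V$, $v_1$ and $v_2$ by $1_I$. By conjugation, we may assume that $v_1$ has frequency $\sim M$. In case (b), let $\sigma=\pm1$ be the sign of the norm of $V$. In case (a), put $\sigma=1$. In both cases,
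$$\|V\|_{L^\infty L^2}+\|V\|_{F_{C_0K}}\lesssim\|V\|_* .$$

**Step 1. Decomposition.** Tile frequency space by cubes of side $cM$, with $c$ small. This reduces matters to $O(1)$ pairs of cubes. On each pair, the frequencies $\xi_1,\xi_2$ of $v_1,v_2$ satisfy one of the following conditions. We write $\zeta=\xi_1-\xi_2$.

- *Forward case:* $|\xi_1+\xi_2|\sim M$. Put $\mathbf c_3=0$ and $\Psi(\xi)=\xi$.
- *Backward case:* $|\xi_1+\xi_2|\le|\xi_1|/2$. Put $\mathbf c_3=\sigma\zeta/|\zeta|$ and $\Psi(\xi)=-\xi+\sigma\xi/|\xi|$.

Let $\eta=\xi_1+\xi_2-\mathbf c_3$. In the backward case, the map $\xi_2\mapsto\eta$ has derivative $\mathrm{Id}+O(1/M)$ and vanishes at $\xi_2=\Psi(\xi_1)$. So in both cases $\Psi$ is bi-Lipschitz and
$$|\zeta|\,|\eta|\sim M\,|\Psi(\xi_1)-\xi_2|.\tag{4.7}$$

Take a Whitney decomposition in the variables $(\Psi(\xi_1),\xi_2)$. At scale $k$, it consists of pairs of dyadic cubes of side $k/(C_2\Lambda)$ at distance $\sim k$, where $C_2\gg C_1$. Each cube has $O(\Lambda^3)$ partners. We stop at $k\sim(TM)^{-1}$. By Bernstein's inequality, each remaining pair of cubes contributes at most
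$$T(TM)^{-3/2}\|V\|_{L^\infty L^2}\|v_1\|_S\|v_2\|_S,$$
with $v_1,v_2$ localized to that pair.

There are $O(\log(TM))$ scales, and the localized norms are square summable. By (2.2), it suffices to prove the lemma for one Whitney pair, with $(TM^2)^{4/\log\Lambda}$ in place of $M^\epsilon$.

Fix such a pair and a point $(\xi_1,\xi_2)$ in it, and normalize $v_1$, $v_2$ and $\|V\|_*$. The Strichartz and Bernstein inequalities give
$$\|v_1\bar v_2\|_{L^2_{t,x}}\lesssim k^{1/2},\qquad\|v_1\bar v_2\|_{L^1L^3}\lesssim1,\tag{4.8}$$
and the same holds after modulation cutoffs. Let $P_\zeta$ be a smooth projection to $B(\zeta,c'k)$, with $c'$ small, that equals the identity on the frequencies of $v_1\bar v_2$. We may replace $\chi V$ by $P_\zeta(\chi V)$.

By (4.7), either $|\zeta\wedge\eta|\gtrsim Mk$ or $|\zeta\cdot\eta|\gtrsim Mk$.

**Step 2. The case $|\zeta\wedge\eta|\gtrsim Mk$.** The triangle with vertices $2\xi_1$, $2\xi_2$, $\mathbf c_3$ has area $|\zeta\wedge\eta|$, so Lemma 4.1 applies.

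In the forward case $h\gtrsim M$, so that $h/(C_1\Lambda)\ge C_0K$. We apply Lemma 4.1 directly to $V$.

In the backward case, Lemma 2.3 gives
$$P_\zeta(\chi V)=\chi P_\zeta V+O_{L^2}\big((Rk)^{-1/2}\big).$$
By (4.8), the error contributes $O(R^{-1/2})$. In case (a), $P_\zeta V=0$ because $|\zeta|\sim M\gg K$. In case (b), we apply Lemma 4.1 to $P_\zeta V$. Its flux norm is bounded by Lemma 2.2(iii), because $h/(C_1\Lambda)\gtrsim k/\Lambda\gg k/M$.

**Step 3. The case $|\zeta\cdot\eta|\gtrsim Mk$.** Split $v_1$ and $v_2$ at modulation $\mu=c''Mk$, with $c''$ small. A term with a factor of high modulation is
$$\lesssim\|P_\zeta(\chi V)\|_{L^\infty L^3}\,\mu^{-1/2}\lesssim k^{1/2}(Mk)^{-1/2}=M^{-1/2},$$
where the other factor is placed in $L^2L^6$.

The Fourier transform of $v_1^<\,\overline{v_2^<}$ is supported in a box
$$\big\{\big|\tau+|\xi_1|^2-|\xi_2|^2\big|\lesssim\mu\big\}\times B(\zeta,c'k).$$
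Let $\Pi$ be a smooth projection to a slightly larger box. By Lemma 2.3 and $R\lesssim M$,
$$\Pi(\chi V)=\chi\,\Pi V+O_{L^2}\big((Rk)^{-1/2}\big),$$
and the error again contributes $O(R^{-1/2})$.

Note that $\zeta\cdot\eta=|\xi_1|^2-|\xi_2|^2-\mathbf c_3\cdot\zeta$. So on the box we have $|\tau|\gtrsim Mk\gg|\xi|$ in the forward case, and $|\tau+\sigma|\xi||\gtrsim Mk$ in the backward case. In case (b), this gives $\|\Pi V\|_{L^2}\lesssim(Mk)^{-1/2}$, and (4.8) concludes the proof.

In case (a), only the forward case contributes. There $|\xi|\sim k$ on the box, so $\Pi V$ is obtained from $1_I\mathcal N$ and its conjugate by multipliers with $L^1$ kernels. We have
$$(i\partial_t-|D|)(1_I\mathcal N)=1_I|D||u|^2+i\delta_{t_1}\mathcal N(t_1)-i\delta_{t_2}\mathcal N(t_2).$$
We divide by the symbol, which has size $\gtrsim Mk$ on the box, and use $|u|^2\in L^\infty L^{3/2}$. This gives
$$\Pi V=O_{L^\infty L^{3/2}}(M^{-1})+O_{L^2}\big((Mk)^{-1/2}\big).$$
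By (4.8), both terms contribute $O(M^{-1/2})$. ∎
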